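\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\aeff}{a_{\rm eff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\begin{document}

\title[Mass region for stable three-wave ground states]{The mass region of stable ground states for a Schr\"odinger system with three waves interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-wave Schr\"odinger system with mass-supercritical self-interaction is known to have a stable set of ground states when both conserved masses are small. We determine, up to a constant factor independent of the mass ratio, the region of masses in which there is a stable set of positive ground states of negative energy. It is an unbounded sublevel set of an explicit effective mass. Inside this region we prove existence and orbital stability and describe the asymptotics, including a Choquard--Pekar limit. Outside a fixed dilate of it, every positive standing wave has positive energy and is orbitally unstable. In particular, a bound on the smaller mass alone suffices if and only if the dimension is three and the self-interaction is supercubic. The energy-critical power is included.
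\end{abstract}

\keywords{NLS system; normalized ground states; stability; instability}
\subjclass[2020]{35Q55, 35A15, 35B35}
\maketitle

\section{Introduction}

This paper concerns the model of Colin, Colin, and Ohta \cite{CCO} for Raman amplification in a plasma,
\begin{equation}\label{sys}
\begin{cases}
i\partial_t\psi_1=-\Delta\psi_1-|\psi_1|^{p-2}\psi_1-\alpha\psi_3\overline\psi_2,\\
i\partial_t\psi_2=-\Delta\psi_2-|\psi_2|^{p-2}\psi_2-\alpha\psi_3\overline\psi_1,\\
i\partial_t\psi_3=-\Delta\psi_3-|\psi_3|^{p-2}\psi_3-\alpha\psi_1\psi_2,
\end{cases}
\qquad (t,x)\in\R\times\R^N.
\end{equation}
Throughout, $N\le3$, $\alpha>0$, and $2_*:=2+\frac4N\le p<\infty$, with $p\le6$ if $N=3$. We put
\[
q=\frac{N(p-2)}2,\qquad \gamma_p=\frac qp .
\]
Thus $p>3$ and $2\le q\le p$, and $q=2$ exactly when $p=2_*$.

The Cauchy problem is locally well-posed in $H^1=H^1(\R^N,\mathbb C^3)$, and the existence time is bounded below on a neighborhood of any compact set; see \cite[Chapter 4]{CT}, and \cite{FLY} for $N=3$, $p=6$. The flow preserves the energy and two mixed masses,
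\begin{gather*}
E(\vec u)=\sum_{i=1}^3\Big(\frac12\|\nabla u_i\|_2^2-\frac1p\|u_i\|_p^p\Big)-\alpha\,\mathrm{Re}\int u_1u_2\overline u_3,\\
Q_j(\vec u)=\|u_j\|_2^2+\|u_3\|_2^2\qquad(j=1,2).
\end{gather*}
By \emph{symmetries} we mean translations and the maps $\vec u\mapsto(e^{i\theta_1}u_1,e^{i\theta_2}u_2,e^{i(\theta_1+\theta_2)}u_3)$. Standing waves $\psi_i=e^{i\lambda_it}u_i$ correspond to solutions $\vec u\in H^1$ of
\begin{equation}\label{ell}
\begin{cases}
-\Delta u_1+\lambda_1u_1=|u_1|^{p-2}u_1+\alpha u_3\overline u_2,\\
-\Delta u_2+\lambda_2u_2=|u_2|^{p-2}u_2+\alpha u_3\overline u_1,\\
-\Delta u_3+\lambda_3u_3=|u_3|^{p-2}u_3+\alpha u_1u_2,
\end{cases}\qquad\lambda_3=\lambda_1+\lambda_2 .
\end{equation}
The real numbers $\lambda_1,\lambda_2$ are unknown, and for given $a_1,a_2>0$ we look for solutions in
\[
S(a_1,a_2)=\{\vec u\in H^1: Q_1(\vec u)=a_1^2,\ Q_2(\vec u)=a_2^2\}.
\]

\begin{Def}
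A \emph{ground state} is a solution of \eqref{ell} in $S(a_1,a_2)$ with least energy among all complex-valued solutions in $S(a_1,a_2)$. The ground states form the set $\cG$. A solution is \emph{positive} if its three components are positive.
\end{Def}

\begin{Def}
A nonempty set $\mathcal O\subset H^1$ is \emph{orbitally stable} if, for every $r>0$, all solutions of \eqref{sys} starting close enough to $\mathcal O$ are global and stay within $H^1$-distance $r$ of $\mathcal O$. A standing wave is \emph{orbitally unstable} if its orbit under the symmetries is not orbitally stable.
\end{Def}

For fixed frequencies, vector solutions were found by Pomponio \cite{PA}. For prescribed masses and $p<2_*$, stable minimizers were obtained by Ardila \cite{AH}; see also Kurata and Osada \cite{KO}. The work closest to ours is that of Forcella, Luo, Yang, and Yang \cite{FLYY}. Building on Soave \cite{So}, they prove in \cite[Theorem 1]{FLYY} that, for energy-subcritical $p\ge2_*$, the set $\cG$ is nonempty and orbitally stable if
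\begin{equation}\label{old}
\max\{a_1,a_2\}<D.
\end{equation}
Their ground states have negative energy and are positive up to symmetries, and they describe the limits $a_1=a_2\to0$ and $\alpha\to0$. For $p>2_*$ their argument gives
\begin{equation}\label{D}
D=\left(\frac{3^{N/4}(q-2)}{\alpha(2q-N)C(N,3)^3}\right)^{\frac{q-2}{2(p-3)}}\left(\frac{p(4-N)}{2(2q-N)C(N,p)^p}\right)^{\frac{4-N}{4(p-3)}},
\end{equation}
where $C(N,r)$ is the best Gagliardo--Nirenberg constant for the $L^r$-norm. (This is the value in the proof of \cite[Lemma 2.2]{FLYY}, with $C(N,3)$ used for the cubic term. The formula in the introduction of that paper differs by a factor depending on $N,p$.) Forcella, Luo, and Yang \cite{FLY} later treated $N=3$, $p=6$ under the same condition \eqref{old}, \eqref{D}. For the scalar double-power equation, the range of masses carrying positive solutions has been determined by Luo, Yang, and Yang \cite{LYY}, and it is a bounded interval. For \eqref{sys} with $p>2_*$ we know of no result outside the square \eqref{old}.

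We show that the true region is unbounded, and we find its shape. Write
\[
a=\max\{a_1,a_2\},\quad b=\min\{a_1,a_2\},\quad
\vartheta=\frac{2-(N-2)(p-2)}{2(p-3)},\quad \nu=\frac{(6-N)(q-2)}{6(p-3)},
\]
and define the \emph{effective mass}
\begin{equation}\label{aeff}
\aeff=\begin{cases}
a^{\vartheta}b^{1-\vartheta}&\text{if $N\le2$, or $N=3$ and $p<4$},\\
b\,(1+\log(a/b))^{1/4}&\text{if $N=3$ and $p=4$},\\
b&\text{if $N=3$ and $4<p\le6$}.
\end{cases}
\end{equation}
In the first line $0<\vartheta\le1$, with equality only for $p=2_*$. In all cases $b\le\aeff\le a$.

Two limit problems will appear. The first is
\begin{gather*}
m_0(A)=\inf\{E_0(\vec u):Q_1(\vec u)\le A^2,\ Q_2(\vec u)\le1\},\\
E_0(\vec u)=\frac12\sum_{i=1}^3\|\nabla u_i\|_2^2-\mathrm{Re}\int u_1u_2\overline u_3;
\end{gather*}
its minimizers lie in $S(A,1)$ by Lemma \ref{lem:sub}. The second, for $N=3$, is the Choquard--Pekar problem
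\begin{equation}\label{pekar}
m_\infty=\inf\Big\{\frac12\|\nabla\phi\|_2^2-\frac18\int\phi^2(-\Delta)^{-1}\phi^2:\ \phi\in H^1(\R^3,\R),\ \|\phi\|_2=1\Big\}.
\end{equation}
By Lieb \cite{Li}, $-\infty<m_\infty<0$, and \eqref{pekar} has a nonnegative minimizer $\phi_P$, unique up to translations. Finally, let $\Gamma(A)=A^{2/3}$, $1+\log A$, $1$ for $N=1,2,3$, respectively.

\begin{theo}\label{th1}
Let $p>2_*$. There is $c_*=c_*(N,p)>0$ such that, if either
\begin{equation}\label{H1}
\aeff<c_*D
\end{equation}
or
\begin{equation}\label{H2}
a^{1-\nu}\big(b/\sqrt2\big)^{\nu}<D,
\end{equation}
then the following hold.

\noindent\textup{(i)} $\cG$ is nonempty and compact up to translations. Each ground state has negative energy, is a local minimizer of $E$ on $S(a_1,a_2)$, and is positive and radially decreasing up to symmetries.

\noindent\textup{(ii)} $\cG$ is orbitally stable.

\smallskip
\noindent Assume now \eqref{H1} and $a_1\ge a_2$. For $\vec u\in\cG$ put $\vec v(x)=b^{-1}\tau^{-N/2}\vec u(x/\tau)$, where $\tau=(\alpha b)^{2/(4-N)}$.

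\noindent\textup{(iii)} Both $-E(\vec u)$ and $\sum_i\|\nabla u_i\|_2^2$ are comparable to $b^2\tau^2\Gamma(a/b)$, with constants depending only on $N,p$.

\noindent\textup{(iv)} Let $(\alpha,a_1,a_2)$ run through a sequence with $\aeff/D\to0$ and $a/b\to A_\infty\in[1,\infty]$. Up to a subsequence and symmetries, $\vec v$ converges in $H^1$ to a minimizer for $m_0(A_\infty)$ if $A_\infty<\infty$. If $A_\infty=\infty$ and $N=3$, then in the same sense
\[
\vec v\to\Big(\tfrac12(-\Delta)^{-1}\phi_P^2,\ \tfrac1{\sqrt2}\phi_P,\ \tfrac1{\sqrt2}\phi_P\Big)\quad\text{in }\dot H^1\times H^1\times H^1 .
\]
\end{theo}

\begin{Rem}
The explicit region \eqref{H2} strictly contains the square \eqref{old}. It comes from the potential well of \cite{FLYY} and a better bound for the coupling term. The main point of Theorem \ref{th1} is \eqref{H1}, which is much weaker than \eqref{H2} for large $a/b$. For the cubic system in $\R^3$ it reads $\alpha^2b^4(1+\log(a/b))<c$, so the larger mass may be exponentially large in terms of the smaller one.
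\end{Rem}

Our second result says that \eqref{H1} is optimal up to the constant.

\begin{theo}\label{th2}
There is $C^*=C^*(N,p)$ with the following properties.

\noindent\textup{(i)} Let $p>2_*$ and $\aeff>C^*D$. Then every positive solution of \eqref{ell} in $S(a_1,a_2)$ has positive energy, is not a local minimizer of $E$ on $S(a_1,a_2)$, and gives an orbitally unstable standing wave.

\noindent\textup{(ii)} Let $p=2_*$ and $\max\{a_1,a_2\}>C^*$. Then $S(a_1,a_2)$ contains no positive solution.
\end{theo}

So the square \eqref{old} has the right shape only in the mass-critical case. Letting $a\to\infty$ in \eqref{aeff}, we also obtain the following from the two theorems.

\begin{corollary}
Fix $N,p,\alpha$. Conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{th1} hold on some set $\{\min\{a_1,a_2\}<c\}$ with $c>0$ if and only if $N=3$ and $4<p\le6$.
\end{corollary}

\begin{Rem}
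We do not compute $c_*$ and $C^*$, and we do not prove that the two regimes are separated by a single curve. Theorem \ref{th2} concerns positive solutions and their images under the symmetries; it does not exclude other ground states at large masses. We make no claim about uniqueness.
\end{Rem}

\subsection{Motivation and strategy}
The following picture explains \eqref{aeff}, but it is not used in the proofs. When $a_1\gg a_2$, the pair $(u_2,u_3)$ forms a small core, which acts as a point source for $u_1$. Then $u_1$ resembles a Green function, and the power term is a perturbation as long as $\int|u_1|^{p-1}$ is small compared with the strength of the source. This is condition \eqref{H1}. The exponent $p=4$ appears because $|x|^{1-p}$ is integrable at infinity in $\R^3$ exactly for $p>4$.

Accordingly, we replace the gradient ball of \cite{So,FLYY} by a well defined through the $L^q$ and $L^{p-1}$ norms. The main difficulty is to show that no solution outside the well has lower energy. For $N=2,3$ we do this by subtracting from $u_1$ the field of the core. Theorem \ref{th2} rests on moment bounds, which come from the nonnegativity of the linearized operator on odd functions.

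Several tools are borrowed. Minimization under mass inequalities is as in \cite{BM}, and the truncation estimate comes from the theory of elliptic equations with $L^1$ data \cite{B6}. The stability argument is that of \cite{CL}, in the form used for critical powers in \cite{JJLV,FLY}. Lemma \ref{lem:inst} combines the classical criterion for linear instability (see \cite{Gr}) with a bootstrap in the manner of \cite{GS}.

\subsection{Notations}
We write $\la f,g\ra=\mathrm{Re}\int f\overline g$, and $B_r$ is the ball of radius $r$ centered at $0$. The kernel of $(-\Delta+\mu)^{-1}$ is $G_\mu$; it satisfies $\|G_\mu\|_2\le\frac12\mu^{(N-4)/4}$. We set $t\star\vec u=t^{N/2}\vec u(t\,\cdot)$ and $\cX=x\cdot\nabla+\frac N2$. Unless stated otherwise, positive constants $c,C$ depend only on $N$, $p$, and their subscripts.

\section{Preliminaries}

We first rescale. With $\tau=(\alpha a_2)^{2/(4-N)}$, replace $\vec\psi(t,x)$ by $a_2\tau^{N/2}\vec\psi(\tau^2t,\tau x)$. The coupling constant becomes $1$, the constraint becomes $S(A,1)$, and the power terms acquire a coefficient $\beta$, where
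\[
A=a_1/a_2,\qquad\beta=a_2^{p-2}\tau^{q-2}.
\]
\emph{From now on all equations are in these variables.} The energy, divided by $a_2^2\tau^2$, is
\[
E=\tfrac12K-\tfrac\beta pI-T,\qquad K=\sum_i\|\nabla u_i\|_2^2,\quad I=\sum_i\|u_i\|_p^p,\quad T=\la u_1,g\ra,
\]
where $g=u_3\overline u_2$. Note that $\|g\|_1\le\frac12$ if $Q_2\le1$.

In Sections 2 and 3 we assume $A\ge1$ and $p>2_*$, except in Lemma \ref{lem:pos}, which needs neither. Put
\[
s=A^{-\frac2{4-N}},\qquad \delta=p-2-\frac{2(q-2)}{4-N}=\frac{4(p-3)}{4-N}\vartheta,\qquad
\Lambda(A)=\begin{cases}A^\delta,&\delta>0,\\1+\log A,&\delta=0,\\1,&\delta<0.\end{cases}
\]
For $N=3$ we have $\delta=8-2p$. By \eqref{D} and \eqref{aeff}, for one constant $c(N,p)$,
\begin{equation}\label{eps}
\beta=c(N,p)\,(a_2/D)^{\frac{4(p-3)}{4-N}},\qquad\varepsilon:=\beta\Lambda(A)=c(N,p)\,(\aeff/D)^{\frac{4(p-3)}{4-N}}.
\end{equation}
Hence \eqref{H1} means that $\varepsilon$ is small.

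By elliptic regularity (using \cite{BK} at the critical power), solutions belong to $H^2$, are bounded, and vanish at infinity. They satisfy the Pohozaev identity
\begin{equation}\label{poho}
K=\gamma_p\beta I+\tfrac N2T .
\end{equation}
This says that $\Psi'(1)=0$ for $\Psi(t)=E(t\star\vec u)$. It gives
\begin{equation}\label{EP}
E=\Big(\frac12-\frac1q\Big)K-\Big(1-\frac N{2q}\Big)T,\qquad
\Psi''(1)=(2-q)K+\frac N2\Big(q-\frac N2\Big)T .
\end{equation}
In particular, for $p>2_*$,
\begin{equation}\label{KT}
\text{a solution with $E\le0$ or $\Psi''(1)\ge0$ satisfies $K\le CT$.}
\end{equation}

\begin{Lem}\label{lem:pos}
Let $\beta\ge0$, and let $\vec u$ be a nonnegative solution with $T>0$. Then $\lambda_i>0$, and the $u_i$ are positive, smooth, and exponentially decaying together with their first and second derivatives. After a translation they are radial, with $u_i'(r)<0$ for $r>0$.
\end{Lem}

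\begin{proof}
The right-hand side $F_i$ of the $i$-th equation is nonnegative, integrable, and not zero. A cutoff $\chi_R=\chi(\cdot/R)$ gives $\lambda_i\int u_i\chi_R=\int F_i\chi_R+O(R^{N/2-2})$, so $\lambda_i>0$. Positivity, smoothness, and decay follow in the usual way.

Symmetry follows by moving planes, as in \cite{BS}. We recall the argument, which also works for $N=1$. Let $\vec u^{\,\sigma}$ be the reflection of $\vec u$ in $\{x\cdot e=\sigma\}$, and put $w_i=(u_i-u_i^\sigma)_+$ on $\{x\cdot e>\sigma\}$. Since $u_ju_k-u_j^\sigma u_k^\sigma\le u_jw_k+u_kw_j$, testing with $\vec w$ gives
\[
\|\vec w\|_{H^1}^2\le C_{\vec u}\int|\vec u||\vec w|^2\le C_{\vec u}\|\vec u\|_{L^2(\{\vec w\ne0\})}\|\vec w\|_{H^1}^2 .
\]
So $\vec w=0$ for large $\sigma$. Whenever $\vec w=0$, the differences $d_i=u_i^\sigma-u_i\ge0$ satisfy $(-\Delta+\lambda_i)d_i\ge u_jd_k+u_kd_j$ for $\{i,j,k\}=\{1,2,3\}$. They are therefore all zero or all positive. In the second case the displayed inequality gives $\vec w=0$ for slightly smaller $\sigma$. Thus the plane moves until it is a plane of symmetry, and Hopf's lemma gives the strict monotonicity.
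\end{proof}

\begin{Lem}\label{lem:int}
\textup{(i)} If $Q_1\le A^2$, $Q_2\le1$, and $K\le MT$, then $K\le C_M\Gamma(A)$.

\noindent\textup{(ii)} We have $m_0(A)\le-c\,\Gamma(A)$. Moreover, $m_0(A)\le-\frac{\log A}{16\pi}+C$ if $N=2$, and $\limsup_{A\to\infty}m_0(A)\le m_\infty$ if $N=3$.
\end{Lem}

\begin{proof}
(i) For $N=1$, use $T\le\frac12\|u_1\|_\infty\le A^{1/2}K^{1/4}$. For $N=3$, use
\begin{equation}\label{T3}
|T|\le\|u_1\|_6\|u_2\|_{12/5}\|u_3\|_{12/5}\le CK^{3/4}.
\end{equation}
For $N=2$, let $Y=\|\nabla u_2\|_2^2+\|\nabla u_3\|_2^2$, so that $\|g\|_2^2\le CY$. Splitting the frequencies at $|\xi|^2=1+Y$, we get for $\mu\ge A^{-2}$
\begin{equation}\label{log}
\la g,G_\mu*g\ra\le\frac{\|g\|_1^2}{4\pi}\log\Big(1+\frac{1+Y}\mu\Big)+\frac{\|g\|_2^2}{1+Y}\le\frac{\log A}{8\pi}+C\log(2+Y).
\end{equation}
The claim follows, since $T^2\le(K+1)\la g,G_\mu*g\ra$ for $\mu=A^{-2}$.

(ii) Let $\phi\in H^1$ be real with $\|\phi\|_2=1$, and let $\mu=s^2$. The function $(\frac12G_\mu*\phi^2,\phi/\sqrt2,\phi/\sqrt2)$ has $Q_1\le A^2/16+1/2\le A^2$ and $Q_2=1$. Hence
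\[
m_0(A)\le\tfrac12\|\nabla\phi\|_2^2-\tfrac18\la\phi^2,G_\mu*\phi^2\ra .
\]
On bounded sets, $G_\mu\ge cA^{2/3}$ if $N=1$, and $G_\mu\ge\frac1{2\pi}\log A-C$ if $N=2$; in these cases fix $\phi\in C_c^\infty$. If $N=3$, take $\phi=\phi_P$ and use monotone convergence. Bounded $A$ are covered by $m_0(A)\le m_0(1)<0$, which holds because $E_0(t\star\vec u)<0$ when $T(\vec u)>0$ and $t$ is small.
\end{proof}

We measure the first component by
\[
\Sigma(w)=\|w\|_q^{p-2}+\|w\|_{p-1}^{p-1}.
\]

\begin{Lem}\label{lem:size}
Let $w$ be a scalar $H^1$ function with $\|w\|_2\le MA$. Then $\Sigma(w)\le C_M\Lambda(A)$ in each of the following cases:

\noindent\textup{(a)} $\|\nabla w\|_2\le MsA$;

\noindent\textup{(b)} $\|\nabla w\|_2^2\le M\Gamma(A)$, and $\|\nabla\min\{|w|,k\}\|_2^2\le Mk$ for all $k>0$.

\noindent Moreover, if $\|w\|_2\le1$ and $\|\nabla w\|_2^2\le M\Gamma(A)$, then $\|w\|_q^{p-2}\le C_M\Lambda(A)$.
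\end{Lem}

\begin{proof}
Constants may depend on $M$. Let $k_0=As^{N/2}=s^{N-2}$ and $r\in\{q,p-1\}$. We have $A^2k_0^{p-3}=(A^2k_0^{q-2})^{2/N}=A^\delta\le\Lambda(A)$. So the conclusion holds whenever
\begin{equation}\label{Lr}
\|w\|_r^r\le CA^2k_0^{r-2}.
\end{equation}
In case (a), this is the Gagliardo--Nirenberg inequality. For $N=1$, case (b) is contained in (a), as $\Gamma(A)=s^2A^2$.

For $N=2$, the Gagliardo--Nirenberg inequality in $L^{2p}$, applied to $\min\{|w|,k\}$, gives $|\{|w|>k\}|\le CA^2k^{-p-1}$. Since $k_0=1$, this proves \eqref{Lr}. For $N=3$, the Sobolev inequality gives $|\{|w|>k\}|\le Ck^{-3}$ and $\|w\|_6\le C$. Splitting the layer-cake integral at $k_0=A^{-2}$ and at $1$, we get
\[
\|w\|_r^r\le Ck_0^{r-3}+C\int_{k_0}^1k^{r-4}\,dk+C .
\]
Both $q-3$ and $(p-1)-3$ have the sign of $p-4$, and the bound on $\Sigma(w)$ follows. The last assertion holds because $\|w\|_q^{p-2}\le C\Gamma(A)^{(q-2)/2}\le C\Lambda(A)$.
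\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Minimization in a well}
Under \eqref{H1} we take $\varepsilon$ small in terms of $N,p$, and in this subsection we also allow $\beta=0$. Let $C_0$ be a constant in the Gagliardo--Nirenberg inequality $\|w\|_p^p\le C_0\|w\|_q^{p-2}\|\nabla w\|_2^2$, and set
\[
\cN(\vec u)=(2C_0\beta)^{N/2}\sum_i\|u_i\|_q^q+\beta\|u_1\|_{p-1}^{p-1}.
\]
If $\cN(\vec u)\le1$, then $\beta I\le K/2$.

Under \eqref{H2} we use a different $\cN$. If $Q_1\le A^2$ and $Q_2\le1$, then $\prod_i\|u_i\|_2\le A/2$. The inequality $|T|\le\prod_i\|u_i\|_3$ therefore gives
\[
E\ge\frac K2-\frac\beta pC(N,p)^pA^{p-q}K^{q/2}-C(N,3)^3\Big(\frac A2\Big)^{1-N/6}\Big(\frac K3\Big)^{N/4}.
\]
Divide the right-hand side by $K^{N/4}$ and maximize over $K$. One finds that it is positive at some $K=K_*$ exactly when \eqref{H2} holds. In this case we set $\cN=K/K_*$.

In both cases, write $Q=(Q_1,Q_2)$ and $\mathbf a=(A^2,1)$. For $0\le\mathbf c\le\mathbf a$ (componentwise), define
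\[
V(\mathbf c)=\{\vec u\in H^1:Q(\vec u)\le\mathbf c,\ \cN(\vec u)\le1\},\qquad m(\mathbf c)=\inf_{V(\mathbf c)}E,
\]
and abbreviate $V=V(\mathbf a)$, $m=m(\mathbf a)$. For some $\kappa>0$, equal to $\frac14$ under \eqref{H1},
\begin{equation}\label{coer}
E\ge\kappa K-T\quad\text{on }V.
\end{equation}
If $c_1c_2=0$, then $T=0$ on $V(\mathbf c)$, so $m(\mathbf c)=0$ and $0$ is the only minimizer. If $c_1c_2>0$, then $m(\mathbf c)<0$, as one sees from $t\star\vec u$ with $T(\vec u)>0$ and $t\to0$.

The functional $\cN$ is continuous and weakly lower semicontinuous. If $\vec u_n\rightharpoonup\vec u$, then by the Brezis--Lieb lemma and local compactness,
\begin{equation}\label{split}
F(\vec u_n)=F(\vec u)+F(\vec u_n-\vec u)+o(1)\qquad\text{for }F=K,\,I,\,T,\,Q_j,\,\cN .
\end{equation}

\begin{Lem}\label{lem:ex}
\textup{(i)} Let $\vec r_n$ be bounded in $H^1$, with $\limsup Q(\vec r_n)\le\mathbf d\le\mathbf a$ and $\limsup\cN(\vec r_n)\le1$. Then $E(\vec r_n)\ge\kappa K(\vec r_n)-T(\vec r_n)-o(1)$, and $\liminf E(\vec r_n)\ge m(\mathbf d)$.

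\noindent\textup{(ii)} Each $m(\mathbf c)$ has a nonnegative minimizer.
\end{Lem}

\begin{proof}
(i) There are numbers $t_n\to1$ with $t_n\vec r_n\in V$, so \eqref{coer} gives the first claim. If $d_1d_2>0$, we can arrange $t_n\vec r_n\in V(\mathbf d)$, which gives the second. If $d_1d_2=0$, then $T(\vec r_n)\to0$, and the second claim follows from the first.

(ii) Replacing each $u_i$ by the Schwarz rearrangement of $|u_i|$ preserves $Q$ and increases neither $E$ nor $\cN$; see \cite{LL}. So we may take a nonnegative, radially decreasing minimizing sequence. It is bounded, by \eqref{coer} and $|T|\le C_AK^{N/4}$. A subsequence converges weakly in $H^1$ and strongly in $L^3$ to some $\vec u\in V(\mathbf c)$. By \eqref{split} and (i), applied to $\vec u_n-\vec u$, we get $E(\vec u)\le m(\mathbf c)$.
\end{proof}

For nonnegative $\vec u,\vec v$, let $\vec u\oplus\vec v$ have the components $(u_i^2+v_i^2)^{1/2}$. Under this operation $Q$ is additive, $K$ is subadditive, and $I$ and $T$ are superadditive. For $T$ this follows from the Cauchy--Schwarz inequality, and it is strict if $\vec u,\vec v$ are both positive. Thus
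\begin{equation}\label{oplus}
E(\vec u\oplus\vec v)\le E(\vec u)+E(\vec v),\quad\text{strictly if $\vec u$ and $\vec v$ are positive.}
\end{equation}

\begin{Lem}\label{lem:inside}
Let $\vec u,\vec v$ be nonnegative minimizers for $m(\mathbf c),m(\mathbf d)$, where $\mathbf c+\mathbf d\le\mathbf a$. Then $\cN(\vec u\oplus\vec v)<1$. In particular $\cN(\vec u)<1$. Under \eqref{H1} we also have $m\le m_0(A)$.
\end{Lem}

\begin{proof}
Assume \eqref{H1}. Since $E(\vec u)\le0$, \eqref{coer} and Lemma \ref{lem:int} give $K(\vec u)\le C\Gamma(A)$. Let $\phi=\min\{u_1,k\}$. For $0\le t\le1$ the function $(u_1-t\phi,u_2,u_3)$ belongs to $V(\mathbf c)$. Differentiating its energy at $t=0$, we obtain
\[
\|\nabla\phi\|_2^2\le\int(\beta u_1^{p-1}+g)\phi\le\tfrac32k .
\]
By Lemma \ref{lem:size},
\begin{equation}\label{size}
\Sigma(u_1)+\|u_2\|_q^{p-2}+\|u_3\|_q^{p-2}\le C\Lambda(A).
\end{equation}
The same holds for $\vec v$. Hence $\cN(\vec u\oplus\vec v)\le C(\varepsilon+\varepsilon^{N/2})<1$. Taking $\beta=0$, we see that \eqref{size} also holds for a minimizer of $m_0(A)$. That minimizer therefore belongs to $V$ for the given $\beta$, and $m\le m_0(A)$.

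Assume \eqref{H2}. If $\vec u\ne0$, then $E(\vec u)<0$, so $K(\vec u)<K_*$. The function $t^{-N/2}E(t\star\vec u)$ first increases and then decreases. It is negative at $t=1$ and positive at $t=(K_*/K(\vec u))^{1/2}>1$, so it is negative on $(0,1]$. The same applies to $\vec v$. By \eqref{oplus}, $E(t\star(\vec u\oplus\vec v))\le0$ for $0<t\le1$. So $t^2K(\vec u\oplus\vec v)\ne K_*$ for these $t$, which is the claim.
\end{proof}

\begin{Lem}\label{lem:sub}
\textup{(i)} If $c_1c_2>0$, every minimizer for $m(\mathbf c)$ has $Q=\mathbf c$ and is, up to symmetries, a positive radially decreasing solution.

\noindent\textup{(ii)} If $\mathbf c+\mathbf d=\mathbf a$ and $\mathbf c,\mathbf d\ne0$, then $m<m(\mathbf c)+m(\mathbf d)$.
\end{Lem}

\begin{proof}
(i) Let first $\vec u$ be a nonnegative minimizer. Then $T(\vec u)>0$ by \eqref{coer}, so $Q_1'(\vec u)$ and $Q_2'(\vec u)$ are independent. The constraint on $\cN$ is inactive by Lemma \ref{lem:inside}. Hence $\vec u$ is a solution, with $\lambda_j=0$ if $Q_j(\vec u)<c_j$. Lemma \ref{lem:pos} gives the assertion.

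For a general minimizer $\vec u$, the vector of moduli is also a minimizer, with the same values of $K$ and $T$. The moduli are positive and continuous, so equality for $K$ forces constant phases $\theta_i$. Equality for $T$ forces $\theta_3=\theta_1+\theta_2$ modulo $2\pi$.

(ii) Let $\vec u,\vec v$ be nonnegative minimizers, so that $\vec u\oplus\vec v\in V$. If both are positive, use \eqref{oplus}. Otherwise, say, $\vec v=0$. Then $Q(\vec u)\ne\mathbf a$, so $\vec u$ is not a minimizer for $m$ by (i). Hence $m<E(\vec u)=m(\mathbf c)+m(\mathbf d)$.
\end{proof}

\begin{Lem}\label{lem:cpt}
Suppose $Q(\vec u_n)\to\mathbf a$, $\cN(\vec u_n)\le1$, and $\limsup E(\vec u_n)\le m$. Then, up to translations, a subsequence converges in $H^1$ to a minimizer for $m$.
\end{Lem}

\begin{proof}
The sequence is bounded, and $\liminf T(\vec u_n)\ge-m>0$ by Lemma \ref{lem:ex}. By Lions' lemma \cite[Lemma I.1]{Lions}, after translations $\vec u_n\rightharpoonup\vec u\ne0$. Put $\mathbf c=Q(\vec u)$, $\mathbf d=\mathbf a-\mathbf c$, and $\vec r_n=\vec u_n-\vec u$. By \eqref{split} and Lemma \ref{lem:ex},
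\[
m\ge E(\vec u)+\limsup E(\vec r_n)\ge m(\mathbf c)+m(\mathbf d).
\]
Lemma \ref{lem:sub} gives $\mathbf d=0$. Then $T(\vec r_n)\to0$ and $\limsup E(\vec r_n)\le0$, so $K(\vec r_n)\to0$.
\end{proof}

\subsection{The minimizers are the ground states}
We now compare $m$ with the energy of an arbitrary solution, which need not be real or radial. In dimension three we first locate its core. Let $\mathcal H=\dot H^1\times H^1\times H^1$. For $\vec U\in\mathcal H$ put $\phi^2=|U_2|^2+|U_3|^2$. Minimizing over $U_1$, using $|U_2U_3|\le\phi^2/2$, and scaling, we get
\begin{equation}\label{Hlow}
E_0(\vec U)\ge\tfrac12\|\nabla\phi\|_2^2-\tfrac18\la\phi^2,(-\Delta)^{-1}\phi^2\ra\ge m_\infty Q_2(\vec U)^3 .
\end{equation}

\begin{Lem}\label{lem:core}
Let $N=3$, $A_n\to\infty$, and $\beta_n\to0$. Let $\vec u_n\in S(A_n,1)$ be solutions with $E(\vec u_n)\le m_0(A_n)$. Up to a subsequence and translations, $\vec u_n\to\vec U$ in $\mathcal H$, where $Q_2(\vec U)=1$ and $E_0(\vec U)=m_\infty$. Moreover, $|u_{2,n}|+|u_{3,n}|\le Ce^{-c|x|}$, with constants independent of $n$.
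\end{Lem}

\begin{proof}
By \eqref{KT}, \eqref{T3}, and \eqref{poho}, the quantities $K$, $T$, and $\beta_nI$ are bounded. Testing the equations with the $u_{i,n}$ shows that $\lambda_{1,n}A_n^2$ and $\lambda_{2,n}$ are bounded. So $\lambda_{1,n}\to0$, and we may assume $\lambda_{2,n}\to\lambda$. Every weak limit $\vec U\in\mathcal H$ of translates of $\vec u_n$ solves
\[
-\Delta U_1=U_3\overline U_2,\qquad(-\Delta+\lambda)U_2=U_3\overline U_1,\qquad(-\Delta+\lambda)U_3=U_1U_2 .
\]
Its Nehari and Pohozaev identities are $K+\lambda Q_2=3T=\frac12K+\frac32\lambda Q_2$. Thus $K=\frac32T=\lambda Q_2$ and $E_0=-\lambda Q_2/6$. If $\vec U\ne0$, then $\lambda>0$, and \eqref{Hlow} gives
\begin{equation}\label{quant}
Q_2(\vec U)^2\ge\lambda/(6|m_\infty|).
\end{equation}

Start with $\vec r_n=\vec u_n$. If $T(\vec r_n)\not\to0$, then $r_{2,n}\not\to0$ in $L^{12/5}$. By Lions' lemma, along a subsequence $\vec r_n(\cdot+y_n)$ has a nonzero weak limit in $\mathcal H$. Subtract the corresponding translate of this limit from $\vec r_n$, and repeat. Each new sequence of centers diverges from the earlier ones, so each limit is also a weak limit of translates of $\vec u_n$. At each step $K$, $Q_2$, and $T$ split as in \eqref{split}. By \eqref{quant}, the process stops after finitely many limits $\vec U^j$, with $T(\vec r_n)\to0$.

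Put $M_j=Q_2(\vec U^j)$, so that $\sum M_j\le1$. From Lemma \ref{lem:int}, \eqref{EP}, and $K(\vec U^j)=\frac32T(\vec U^j)$, we obtain
\[
m_\infty\ge\limsup E(\vec u_n)=\sum_jE_0(\vec U^j)+\Big(\frac12-\frac1q\Big)\limsup K(\vec r_n).
\]
The sum is at least $m_\infty\sum M_j^3$, and $m_\infty<0$. So there is exactly one limit, it has $M_1=1$ and energy $m_\infty$, and $\vec r_n\to0$ in $\mathcal H$.

By Kato's inequality, $w_n=\sum_i|u_{i,n}|$ satisfies $-\Delta w_n\le C(1+w_n+\beta_nw_n^{p-2})w_n$. Here $w_n$ is bounded in $L^6$, and $\beta_nw_n^{p-2}\to0$ in $L^{3/2}(y+B_2)$ uniformly in $y$. The Brezis--Kato and Moser estimates give $\|w_n\|_{L^\infty(y+B_1)}\le C\|w_n\|_{L^6(y+B_2)}$. Since $w_n$ converges in $L^6$, it is uniformly bounded and uniformly small at infinity. Hence $(-\Delta+\frac\lambda2)(|u_{2,n}|+|u_{3,n}|)\le0$ outside a fixed ball for large $n$, and comparison gives the decay.
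\end{proof}

\begin{Prop}\label{prop:gs}
Assume \eqref{H2}, or \eqref{H1} with $c_*$ small. Every solution $\vec u\in S(A,1)$ with $E(\vec u)\le m$ belongs to $V$.
\end{Prop}

\begin{proof}
By \eqref{KT}, $T>0$. Assume \eqref{H2}. The function $t^{1-N/2}\Psi'(t)$ first increases and then decreases, so $\Psi$ has at most two critical points. If $K>K_*$, then $\Psi$ is negative near $0$, positive at $(K_*/K)^{1/2}<1$, and negative at $1$. This gives two critical points in $(0,1)$ besides $t=1$, which is impossible.

Assume \eqref{H1}. Then $E(\vec u)\le m_0(A)$ by Lemma \ref{lem:inside}, and $K\le C\Gamma(A)$ by \eqref{KT} and Lemma \ref{lem:int}. By Lemma \ref{lem:size}, $u_2$ and $u_3$ contribute $O(\varepsilon^{N/2})$ to $\cN(\vec u)$. It remains to bound $\Sigma(u_1)/\Lambda(A)$. If $N=1$, or if $A$ stays bounded, Lemma \ref{lem:size}(a) does this. Below, $A\ge2$, so that $\|u_1\|_2\ge\frac34A$. We let $k\ge1$ be a large constant, and put
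\[
\mu=k^2s^2,\qquad f(z)=|z|^{p-2}z .
\]
Constants without the subscript $k$ do not depend on $k$.

\smallskip
\noindent\textbf{Case 1: $N=2$.} Let $h=G_\mu*g$ and $v=u_1-h$. Then $\|h\|_2\le A/(4k)$, $\|v\|_2\le2A$, and $\|h\|_r^r\le C_rA^2$ for $r\ge2$. In particular $\Sigma(h)\le C\Lambda(A)$ and $\beta\|h\|_p^p\le C$, because $\Lambda(A)=A^2$. Put
\[
X=\|\nabla v\|_2^2,\quad Y=\|\nabla u_2\|_2^2+\|\nabla u_3\|_2^2,\quad H=\la g,h\ra,\quad Z=\la g,v\ra .
\]
Then $T=H+Z$ and $K=X+Y+H+2Z+O_k(1)$. By \eqref{poho} and \eqref{EP},
\[
\gamma_p\beta I=X+Y+Z+O_k(1),\qquad E=\Big(\frac12-\frac1q\Big)(X+Y)-\frac H2-\frac Zq+O_k(1).
\]
Insert \eqref{log} and $E\le-\frac{\log A}{16\pi}+C$. The terms $\log A$ cancel, and we get
\begin{equation}\label{XZ}
X+Y+\beta I\le C|Z|+C_k .
\end{equation}
Now $(-\Delta+\mu)v=(\mu-\lambda_1)u_1+\beta f(u_1)$. Testing with $u_1$ gives
\[
|\mu-\lambda_1|\,\|u_1\|_2^2=\big|X+\mu\|v\|_2^2+Z-\beta\|u_1\|_p^p\big|\le C|Z|+C_k .
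\]
Testing with $h$ then gives
\[
|Z|\le|\mu-\lambda_1|\,\|u_1\|_2\|h\|_2+\beta\|u_1\|_p^{p-1}\|h\|_p\le\frac Ck|Z|+C_k(1+|Z|)^{1-1/p}.
\]
Fix $k$ so that $C/k\le\frac12$. Then $|Z|\le C$, and \eqref{XZ} gives $X\le C=Cs^2A^2$. Lemma \ref{lem:size}(a) applies to $v$, and hence $\Sigma(u_1)\le C\Lambda(A)$.

\smallskip
\noindent\textbf{Case 2: $N=3$.} Suppose no choice of $c_*$ works. Then there is a sequence of solutions with $\varepsilon\to0$, $E\le m$, and $\cN>1$; we omit its index. Necessarily $A\to\infty$. By Lemma \ref{lem:core} we may assume $|g|\le Ce^{-c|x|}$. Constants may now depend on the sequence, and all statements hold far enough along it, for fixed $k$.

\emph{Step 1: the field of the core.} Let $\sigma=\sqrt\mu=kA^{-2}\to0$, and set
\[
W(x)=\frac{e^{-\sigma|x|/2}}{1+|x|},\qquad
\|F\|_*=\big\|e^{\sigma|x|/2}F\big\|_1+\big\|(1+|x|)^3e^{\sigma|x|/2}F\big\|_\infty .
\]
We have $|\nabla^jG_\mu(x)|\le e^{-\sigma|x|/2}|x|^{-1-j}$ for $j=0,1$. Splitting the convolution at $|x-y|=(1+|x|)/2$ gives
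\[
|G_\mu*F|+|x|\,|\nabla G_\mu*F|\le C\|F\|_*W .
\]
Also $\|g\|_*\le C$. Since $\sigma\ge A^{-2}$, direct computation gives
\begin{equation}\label{W}
\|W^{p-1}\|_*+\Sigma(W)\le C\Lambda(A),\qquad\beta W^{p-2}\le C\varepsilon|x|^{-2},\qquad\|W\|_2\le Ck^{-1/2}A .
\end{equation}
As $\varepsilon\to0$, the map $h\mapsto G_\mu*(g+\beta f(h))$ is a contraction on a ball of fixed radius for the norm $\|h/W\|_\infty$. We obtain $h\in H^2$ with
\[
-\Delta h+\mu h=g+\beta f(h),\qquad|h|+|x||\nabla h|\le CW .
\]
For large $k$ we have $\|h\|_2\le A/4$. By \eqref{W}, $(h,u_2,u_3)\in V$, and so
\begin{equation}\label{compare}
E(\vec u)\le m\le E(h,u_2,u_3).
\end{equation}

\emph{Step 2: the remainder.} Put $v=u_1-h$, $X=\|\nabla v\|_2^2$, and $J=\beta\|v\|_p^p$. Identify $\mathbb C$ with $\R^2$ and define
\[
R(h,v)=\tfrac1p|h+v|^p-\tfrac1p|h|^p-f(h)\cdot v .
\]
Then
\begin{equation}\label{veq}
-\Delta v+\lambda_1v+(\lambda_1-\mu)h=\beta\,\partial_vR .
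\end{equation}
Since $p>3$, Taylor's formula, used separately for $|v|\le|h|$ and $|v|\ge|h|$, gives
\[
\big|R-\tfrac1p|v|^p\big|+\big|\partial_vR\cdot v-|v|^p\big|+W|\partial_hR|\le C\big(W^{p-2}|v|^2+W|v|^{p-1}\big).
\]
By \eqref{W} and the Hardy and H\"older inequalities,
\[
\beta\int W^{p-2}|v|^2\le C\varepsilon X,\qquad\beta\int W|v|^{p-1}\le(C\varepsilon X)^{\frac1{p-2}}J^{\frac{p-3}{p-2}} .
\]
Both quantities are $o(X+J)$. By the equation for $h$,
\[
E(\vec u)-E(h,u_2,u_3)=\tfrac12X-\mu\la h,v\ra-\beta\int R .
\]
So \eqref{compare} yields
\begin{equation}\label{en}
\tfrac12X-\tfrac1pJ\le o(X+J)+C\mu A^2 .
\end{equation}
Test \eqref{veq} with $v$. Since $\la u_1,v\ra\ge A^2/4$, we get
\begin{equation}\label{lam}
|\lambda_1|A^2\le C(X+J+\mu A^2).
\end{equation}
Next, test \eqref{veq} with $\chi(\cdot/L)\cX v$, where $\chi$ is a cutoff, and let $L\to\infty$. Using $\partial_vR\cdot(x\cdot\nabla v)=x\cdot\nabla[R(h,v)]-\partial_hR\cdot(x\cdot\nabla h)$, we obtain
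\[
X-(\lambda_1-\mu)\la\cX h,v\ra=\beta\int\Big(\tfrac32\partial_vR\cdot v-3R-\partial_hR\cdot(x\cdot\nabla h)\Big)=\gamma_pJ+o(X+J).
\]
By \eqref{W}, $|\la\cX h,v\ra|\le Ck^{-1/2}A^2$. Together with \eqref{lam}, this gives
\[
|X-\gamma_pJ|\le\big(Ck^{-1/2}+o(1)\big)(X+J)+C\mu A^2 .
\]
Since $\frac{\gamma_p}2>\frac1p$, this and \eqref{en} imply $X+J\le C\mu A^2$ once $k$ is fixed large enough. Thus $\|\nabla v\|_2\le C_ksA$. By Lemma \ref{lem:size}(a) and \eqref{W}, $\Sigma(u_1)\le C_k\Lambda(A)$. Hence $\cN(\vec u)\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
(i) By Lemmas \ref{lem:ex} and \ref{lem:sub} and Proposition \ref{prop:gs}, $\cG$ is exactly the nonempty set of minimizers for $m<0$. The remaining claims follow from Lemmas \ref{lem:inside}, \ref{lem:sub}, and \ref{lem:cpt}.

(ii) The set $\cG$ is compact up to translations, and $\cN<1$ on it. So there is $r_0>0$ such that, within distance $r_0$ of $\cG$, we have $\cN\le1$ and the existence time is bounded below. Solutions that stay in this neighborhood are global. If $\cG$ were unstable, there would be $r\in(0,r_0)$, solutions $\vec\psi_n$, and times $t_n$ with
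\[
\mathrm{dist}(\vec\psi_n(0),\cG)\to0,\qquad\mathrm{dist}(\vec\psi_n(t_n),\cG)=r .
\]
By the conservation laws, Lemma \ref{lem:cpt} applies to $\vec\psi_n(t_n)$. This is a contradiction.

(iii) Lemmas \ref{lem:int} and \ref{lem:inside}, \eqref{coer}, and \eqref{poho} give $c\,\Gamma(A)\le-m\le T\le\frac2NK\le C\Gamma(A)$. It remains to undo the scaling.

(iv) The functions $\vec v$ are the ground states in the rescaled variables. If $A\to A_\infty<\infty$, they are bounded in $H^1$ and $\beta\to0$. Hence $\limsup E_0(\vec v)\le\limsup m_0(A)\le m_0(A_\infty)$, and Lemma \ref{lem:cpt} with $\beta=0$ applies. If $N=3$ and $A\to\infty$, apply Lemma \ref{lem:core} to positive representatives. The limit $\vec U$ is nonnegative and gives equality in \eqref{Hlow}. This forces $U_1=(-\Delta)^{-1}(U_2U_3)$, $U_2=U_3$, and $\phi=\phi_P$ up to a translation. \qed

\section{Proof of Theorem \ref{th2}}

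Let $p\ge2_*$, and let $\vec u$ be a positive solution, centered as in Lemma \ref{lem:pos}. In this section we label the first two components so that $\lambda_1\le\lambda_2$, and only then rescale as in Section 2. Thus $A$ may be less than $1$. We put
\[
\bar A=\max\{A,1\},\qquad\ell=\lambda_1^{-1/2}.
\]
The Hessian of $\mathcal S=E+\frac12(\lambda_1Q_1+\lambda_2Q_2)$ at $\vec u$ acts on real and imaginary parts through two operators $L_+$ and $L_-$. The first is given by
\begin{align*}
\la L_+\vec\xi,\vec\xi\ra={}&\sum_i\int\big(|\nabla\xi_i|^2+\lambda_i\xi_i^2-(p-1)\beta u_i^{p-2}\xi_i^2\big)\\
&-2\int(u_1\xi_2\xi_3+u_2\xi_1\xi_3+u_3\xi_1\xi_2).
\end{align*}

\begin{Lem}\label{lem:mom}
We have
\begin{equation}\label{mom}
\sum_i\lambda_i\int|x|^2u_i^2\le C\bar A^2 .
\end{equation}
Moreover, for every real $\phi\in H^1$ that is odd in $x_j$,
\begin{equation}\label{dip}
\Big(\int x_jg\phi\Big)^2\le\tfrac14\big(\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2\big).
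\end{equation}
\end{Lem}

\begin{proof}
On $\{x_j>0\}$ the function $\vec z=-\partial_j\vec u$ is positive and solves $L_+\vec z=0$. For $\xi_i=z_i\zeta_i$ with $\zeta_i\in C_c^\infty(\{x_j>0\})$, it follows that
\[
\la L_+\vec\xi,\vec\xi\ra=\sum_i\int z_i^2|\nabla\zeta_i|^2+\sum_{i<k}\int u_{6-i-k}\,z_iz_k(\zeta_i-\zeta_k)^2\ge0 .
\]
By density, $L_+\ge0$ on functions odd in $x_j$. Testing the $i$-th equation with $x_j^2u_i$ gives
\begin{equation}\label{xid}
\int\big(|\nabla(x_ju_i)|^2+\lambda_ix_j^2u_i^2\big)=\int u_i^2+\int x_j^2(\beta u_i^p+u_1u_2u_3).
\end{equation}
The choice $\vec\xi=x_j\vec u$ therefore yields
\[
\int x_j^2\Big((p-2)\beta\sum_iu_i^p+3u_1u_2u_3\Big)\le\sum_i\int u_i^2 .
\]
Inserting this in \eqref{xid} proves \eqref{mom}. The choice $\vec\xi=(t\phi,x_ju_2,x_ju_3)$ yields
\[
4t\int x_jg\phi\le t^2\big(\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2\big)+1\qquad(t\in\R),
\]
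which is \eqref{dip}.
\end{proof}

\begin{Lem}\label{lem:pt}
For all $r>0$,
\begin{gather}
\beta u_i(r)^{p-2}\le\lambda_i+Cr^{-2},\qquad u_1(r)\le\lambda_3+Cr^{-2},\label{pt}\\
\|u_i\|_{L^2(B_r)}\le Cr^{N/2}u_i(r)\quad\text{if }\lambda_ir^2\le1 .\label{harn}
\end{gather}
Moreover,
\begin{equation}\label{mass}
\beta\bar A^{p-2}\le C\ell^{q-2}.
\end{equation}
\end{Lem}

\begin{proof}
In $B_r$ we have
\[
-\Delta u_i\ge(\beta u_i(r)^{p-2}-\lambda_i)u_i,\qquad-\Delta(u_2+u_3)\ge(u_1(r)-\lambda_3)(u_2+u_3).
\]
Comparison with the first Dirichlet eigenvalue of $B_r$ gives \eqref{pt}. If $\mu=r^{-2}\ge\lambda_i$, then $u_i=G_\mu*F$ with $F\ge0$. Since $N\le3$, we have $\|G_1(\cdot-y)\|_{L^2(B_1)}\le CG_1(x-y)$ for $|x|=1$ and all $y$. Scaling and Minkowski's inequality give \eqref{harn}.

Choose $i$ with $\|u_i\|_2^2\ge\bar A^2/2$, and let $r=\lambda_i^{-1/2}\le\ell$. By \eqref{mom}, half of the mass of $u_i$ lies in $B_{Cr}$. By \eqref{harn} and monotonicity, $\bar A\le Cr^{N/2}u_i(r)$. Now \eqref{pt} gives $\beta\bar A^{p-2}\le Cr^{q-2}\le C\ell^{q-2}$.
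\end{proof}

\begin{Prop}\label{prop:nec}
Let $p>2_*$. If $E(\vec u)\le0$ or $\Psi''(1)\ge0$, then $\beta\Lambda(\bar A)\le C$.
\end{Prop}

\begin{proof}
\emph{Step 1: the source $g$ is not small.} By \eqref{KT} and \eqref{poho}, $K+\beta I\le CT$. Hence
\begin{equation}\label{lT}
\lambda_1A^2+\lambda_2=\beta I+3T-K\le CT .
\end{equation}
As $\lambda_3\le2\lambda_2$, the number $y=T/\lambda_3$ satisfies $y\ge c$. Take $r=\lambda_3^{-1/2}$, and note that $\|g\|_2\le\|g\|_1^{1/4}\|g\|_3^{3/4}\le C\|g\|_1^{1/4}K^{N/4}$. By \eqref{pt} and \eqref{harn},
\[
T\le u_1(r)\|g\|_1+\|u_1\|_{L^2(B_r)}\|g\|_2\le C\lambda_3\big(\|g\|_1+\|g\|_1^{1/4}y^{N/4}\big).
\]
Since $\|g\|_1\le\frac12$ and $y\ge c$, we get $y^{1-N/4}\le C\|g\|_1^{1/4}$. Thus $\|g\|_1\ge c$ and $T\le C\lambda_2$. Now \eqref{lT} gives $\lambda_1\bar A^2\le C\lambda_2$, and \eqref{mom} gives $\int|x|^2g\le C\ell^2$. So there are $M\ge1$ and $c_0>0$, depending only on $N,p$, with
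\begin{equation}\label{source}
\int_{B_{M\ell}}g\ge c_0 .
\end{equation}

\emph{Step 2: $\delta>0$.} By \eqref{source}, $u_1\ge G_{\lambda_1}*g\ge c\,\ell^{2-N}$ on $B_\ell$. Hence $\bar A\ge c\,\ell^{(4-N)/2}$. Inserting this in \eqref{mass} gives $\beta\bar A^\delta\le C$.

\emph{Step 3: $N=3$ and $p\ge4$.} By \eqref{T3} and $K\le CT$ we have $T\le C$, so $\lambda_1\le\lambda_2\le C$ by \eqref{lT}. For $R\le\ell$, apply \eqref{dip} to $\phi_j=x_j(R^2+|x|^2)^{-1}e^{-|x|/\ell}$. Its right-hand side is at most $C/R$. Summing over $j$, we obtain
\[
\int_{R<|x|<M\ell}g\le CR^{-1/2}.
\]
Fix $R$ with $CR^{-1/2}\le c_0/2$, and let $R_0=MR$. Whether $R\le\ell$ or $R>\ell$, \eqref{source} gives $\int_{B_{R_0}}g\ge c_0/2$. Since $\lambda_1\le C$, it follows that $u_1(R_0)\ge c$. Then $\beta\le C$ by \eqref{pt}. This settles $p>4$.

Let $p=4$, and put $\rho(r)=\int_{B_r}(g+\beta u_1^3)$. For $r\le\ell$, the formula $u_1=G_{\lambda_1}*(g+\beta u_1^3)$ gives $u_1(r)\ge c\rho(r)/r$. Therefore $\rho'(r)\ge c\beta\rho(r)^3/r$. If $\ell>R_0$, integration gives
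\[
\beta\log(\ell/R_0)\le C\rho(R_0)^{-2}\le C .
\]
So $\beta\log\ell\le C$ in any case. By \eqref{mass}, $\beta\bar A^2\le C\ell$, and hence $2\beta\log\bar A\le\beta\log\ell+\beta\log(C/\beta)\le C$.
\end{proof}

\begin{Lem}\label{lem:inst}
If $\Psi''(1)<0$, the standing wave given by $\vec u$ is orbitally unstable.
\end{Lem}

\begin{proof}
Constants may depend on $\vec u$, and we omit arrows. Write $\psi_i=e^{i\lambda_it}(u_i+w_i)$ and $w=\xi+i\eta$. Since $p>3$, for $\|w\|_{H^1}\le1$ the system reads
\[
\partial_tw=\mathcal Lw+\mathcal R(w),\qquad\mathcal L(\xi,\eta)=(L_-\eta,-L_+\xi),\qquad\|\mathcal R(w)\|_{H^{-1}}\le C\|w\|_{H^1}^2 .
\]
The operators $L_\pm$ are $-\Delta+\mathrm{diag}(\lambda_i)$ plus a potential vanishing at infinity. Their forms are weakly lower semicontinuous, and
\begin{equation}\label{gard}
\la L_\pm\xi,\xi\ra\ge\tfrac12\|\xi\|_{H^1}^2-C\|\xi\|_{H^{-1}}^2 .
\end{equation}

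\emph{Step 1: an unstable mode.} For $\eta_i=u_i\theta_i$ we have
\[
\la L_-\eta,\eta\ra=\sum_i\int u_i^2|\nabla\theta_i|^2+\int u_1u_2u_3(\theta_1+\theta_2-\theta_3)^2 .
\]
So $L_-\ge0$, and its kernel $\mathcal K$ is spanned by $(u_1,0,u_3)$ and $(0,u_2,u_3)$. On $\mathcal K^\perp$, the quantity $y(\xi)=\la L_-^{-1}\xi,\xi\ra^{1/2}$ is equivalent to the $H^{-1}$-norm. The function $\cX u$ belongs to $H^1\cap\mathcal K^\perp$, and $\la L_+\cX u,\cX u\ra=\Psi''(1)<0$. By \eqref{gard},
\[
-\omega^2:=\inf\{\la L_+\xi,\xi\ra:\xi\in H^1\cap\mathcal K^\perp,\ y(\xi)\le1\}
\]
is finite, negative, and attained at some $\xi_*$ with $y(\xi_*)=1$. Take $\omega>0$. Then $L_+\xi_*+\omega^2L_-^{-1}\xi_*\in\mathcal K$. So $w_*=(\xi_*,-\omega^{-1}L_+\xi_*)\in H^1$ satisfies $\mathcal Lw_*=\omega w_*$.

\emph{Step 2: the linear flow.} Let $(\xi,\eta)$ solve $\partial_tw=\mathcal Lw$ with data of unit $H^1$-norm. The projection of $\xi$ on $\mathcal K$ is constant, and so is $\la L_+\xi,\xi\ra+\la L_-\eta,\eta\ra$. Let $\xi^\perp$ be the projection of $\xi$ on $\mathcal K^\perp$, and $y=y(\xi^\perp)$. Then
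\[
\la L_-\eta,\eta\ra\le(\omega y+C)^2,\qquad(y^2)'=2\la\xi^\perp,\eta\ra\le2y\la L_-\eta,\eta\ra^{1/2}.
\]
Hence $y\le Ce^{\omega t}$ for $t\ge0$. As $\la L_+\xi,\xi\ra\le C$, \eqref{gard} gives $\|\xi\|_{H^1}\le Ce^{\omega t}$. The equation $\partial_t\eta=-L_+\xi$ gives the same bound for $\|\eta\|_{H^{-1}}$, and then \eqref{gard} gives it for $\|\eta\|_{H^1}$. For large real $z$, $\mathcal L-z$ is an isomorphism from $H^1$ to $H^{-1}$ that commutes with the flow. So $\|e^{t\mathcal L}\|\le Ce^{\omega t}$ on $H^{-1}$ as well.

\emph{Step 3: the nonlinear flow.} Suppose the orbit is stable, and take $w(0)=\epsilon w_*$ with $\epsilon$ small, so that the solution is global. While $\|w\|_{H^1}$ is small, conservation of $\mathcal S$ and \eqref{gard} give $\|w\|_{H^1}\le C(\|w\|_{H^{-1}}+\epsilon)$. Duhamel's formula gives
\[
\|w(t)-\epsilon e^{\omega t}w_*\|_{H^{-1}}\le C\int_0^te^{\omega(t-t')}\|w(t')\|_{H^1}^2\,dt' .
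\]
By a continuity argument, the left-hand side is at most $C(\epsilon e^{\omega t})^2$ as long as $\epsilon e^{\omega t}\le r$, where $r>0$ is small and independent of $\epsilon$. So at some time $w=rw_*+O(r^2)$ in $H^{-1}$.

Near $u$, the orbit is a finite-dimensional $C^1$ submanifold of $H^{-1}$. Its tangent space lies in $\ker\mathcal L$, so it does not contain $w_*$. For small fixed $r$, the solution therefore reaches $H^{-1}$-distance at least $cr$ from the orbit, however small $\epsilon$ is. This contradicts stability.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.}
(i) Suppose that $E(\vec u)\le0$ or $\Psi''(1)\ge0$. If $A\ge1$, Proposition \ref{prop:nec} and \eqref{eps} give $\aeff\le CD$. If $A<1$, the proposition gives $\beta\le C$, and the first identity in \eqref{eps} gives $\aeff\le a_2\le CD$. So for $C^*$ large we have $E(\vec u)>0$ and $\Psi''(1)<0$. The second inequality shows that $\vec u$ is not a local minimizer, and Lemma \ref{lem:inst} gives the instability.

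(ii) For $q=2$, inequality \eqref{mass} reads $\max\{a_1,a_2\}^{p-2}\le C$. \qed

\end{document}
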